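\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\rS}{\overline{\mathcal S}}
\newcommand{\rA}{\overline{\mathcal A}}
\newcommand{\tE}{\widetilde E}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}{\mathbf r}
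\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rankZ}{rank_{\mathcal Z}}

\title[Representations of stated $\mathrm{SL}(n)$-skein algebras]{Irreducible representations of stated $\mathrm{SL}(n)$-skein algebras: all roots of unity}
\author{Claude}
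\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible representations of the stated $\mathrm{SL}(n)$-skein algebra of a bordered surface without interior punctures, for every $n$ and every root of unity, and we determine the dimension of each of them. Up to rescaling automorphisms, they correspond to framed $\mathrm{PGL}(n)$-local systems. The dimension is given by a closed formula in the relative positions of the flags at the punctures. When $q$ has even order, this number must be divided by a power of $2$ that depends on the automorphisms of the local system. The two extreme relative positions give the PI-degrees of the stated and the reduced stated skein algebras, with no parity restriction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
L\^e and Sikora \cite{LS21} attached to a punctured bordered surface $\Si$ the stated $\SL(n)$-skein algebra $\cS_n(\Si)$. It depends on a parameter $\hat q$, and $q=\hat q^{2n^2}$ is the usual quantum parameter. L\^e and Yu \cite{LY23} introduced its reduced quotient $\rS_n(\Si)$ and mapped both algebras to quantum tori. If $\hat q$ is a root of unity and each component of $\Si$ has boundary, then $\cS_n(\Si)$ is a domain of finite rank over its center. This rank, written $\rankZ$, is the square of the largest dimension of an irreducible representation, and that dimension is attained generically \cite{BG02,FKBL19}.

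Yu \cite{Yu23} found the rank for $n=2$. For general $n$ and surfaces without interior punctures, Karuo and Wang found it when the order $m'$ of $q^{1/n}$ is odd \cite{KW24}, and then for even $m'$ \cite{KW25}. The main theorem of \cite{KW25} leaves out the case where $n$ is even, $4\mid m'$, $q^2$ has odd order, and some boundary circle has an odd number of punctures. Its reduced counterpart assumes that $n$ is odd, and is stated for $\rS_n(\Si)$ itself only for polygons.

The rank gives no formula for the dimensions of the non-generic representations. These have been studied mainly at roots of odd order. The algebra of the bigon is $\cO_q(\SL(n))$, whose representations were described by De Concini, Lyubashenko and Procesi \cite{DL94,DP97}. Ganev, Jordan and Safronov \cite{GJS19} identified the Azumaya locus for surfaces with one boundary edge; see also Baseilhac, Faitg and Roche \cite{BFR26}. Karuo and Korinman \cite{KK22,KK23} treated $n=2$. These works use the centrality of the image of the Frobenius map, which fails when $q$ has even order.

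The purpose of this paper is to extend the rank formula of \cite{KW25} to a formula for the dimension of \emph{every} irreducible representation at \emph{every} root of unity.

\subsection{Main results}
Let $\Si$ be a connected punctured bordered surface of genus $g$, with nonempty boundary and without interior punctures, other than the monogon. Let $E$ be its set of boundary edges, and put $P=|E|$ and $r=P-\chi(\Si)$. A boundary circle is \emph{even} or \emph{odd} according to its number of edges. Suppose there are $b_0$ even and $b_1$ odd circles. Let $\hat q\in\bC$ be any root of unity, and set
\[
\zeta=q^{1/n}=\hat q^{2n},\qquad m'=\ord\zeta,\qquad m=\ord q^2,\qquad \delta=\gcd(m',n).
\]

A \textbf{framed local system} is a $\PGL(n)$-local system on $\Si$ with an ordered $n$-tuple of independent lines along each boundary edge. The lines on an edge define two opposite flags, one for each end of the edge. Thus two flags meet at the puncture between an edge $e$ and the next edge $e^+$. Their relative position is a permutation $w_e\in\mathfrak S_n$. It is $1$ if they are opposite, and the longest element $w_0$ if they are equal (Section~\ref{ss:strata}). We call $w=(w_e)_{e\in E}$ the \textbf{type}, and write $\ell(w)=\sum_e\ell(w_e)$ for its length.

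Consider the permutation
\begin{equation}\label{eq:tau}
\tau(e,j)=(e^+,w_e(j))\qquad\text{of}\quad \tE=E\times\{1,\dots,n\}.
\end{equation}
Let $\ev(w)$ be its number of cycles of even length. Let $o_\partial(w)$ be its number of cycles of odd length over the boundary circle $\partial$. Define $D_w>0$ by
\begin{equation}\label{eq:D}
D_w^2=2^{\mathsf e(w)}\,\delta^{\,r-b_0}\,m^{(n^2-1)r-\ell(w)-\ev(w)+b_0},
\end{equation}
where
\begin{equation}\label{eq:e}
\mathsf e(w)=\begin{cases}
0&\ord q\text{ odd},\ \delta\text{ odd},\\
-2g-2\lfloor b_1/2\rfloor&\ord q\text{ odd},\ \delta\equiv2\bmod 4,\\
-2g-2\max(b_1-1,0)&\ord q\text{ odd},\ 4\mid\delta,\\
(n-1)P&\ord q\equiv 2\bmod 4,\ n\text{ odd},\\
(n-1)P-b_1&\ord q\equiv 2\bmod 4,\ n\text{ even},\\
(n-1)P-\sum_{\partial\text{ odd}}|o_\partial(w)-1|&4\mid\ord q.
\end{cases}
\end{equation}

The algebra $\cS_n(\Si)$ is graded by boundary weights and by homology modulo $n$. Let $\bT_0$ be the character group of the grading. It acts on the algebra by rescaling homogeneous elements. In Section~\ref{ss:lattice} we define an explicit finite abelian group $G_w$ with an alternating form. For a framed local system $\rho$ of type $w$, the intersection $G_\rho=G_w\cap\Aut(\rho)$ is an elementary abelian $2$-group.

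\begin{introthm}[Theorems~\ref{thm:shadow}, \ref{thm:dim} and \ref{thm:rank}]\label{main1}
The irreducible representations of $\cS_n(\Si)$, up to isomorphism and the action of $\bT_0$, are in bijection with the isomorphism classes of framed local systems on $\Si$. Those corresponding to a system $\rho$ of type $w$ have dimension $D_w/\kappa(\rho)$, where
\[
\kappa(\rho)=\begin{cases}
1&\ord q\text{ odd},\\
\text{the order of a maximal isotropic subgroup of }G_\rho&\ord q\equiv2\bmod4,\\
|G_\rho|&4\mid\ord q.
\end{cases}
\]
\end{introthm}

So at even order the dimension is not determined by the type. For example, let $n$ be odd, let $b_1=0$, and let $q$ have even order. If $\rho$ is a direct sum of $k$ indecomposable framed systems, the dimension is $D_w/2^{k-1}$ (Remark~\ref{rem:example}). For the bigon, Theorem~\ref{main1} describes the irreducible representations of $\cO_q(\SL(n))$ at all roots of unity.

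The representations of type $w$ are those of an algebra $\cS_w$, which is a localization of a quotient of $\cS_n(\Si)$.

\begin{introthm}[Theorem~\ref{thm:rank}]\label{main2}
Suppose $\Si$ is triangulable. For every $w\in\mathfrak S_n^E$, the algebra $\cS_w$ is a domain and $\rankZ\cS_w=D_w^2$. In particular, for all $n$ and all roots of unity,
\[
\rankZ\cS_n(\Si)=2^{\mathsf e(1)}\,\delta^{\,r-b_0}\,m^{(n^2-1)r-(n-1)b_0}.
\]
\end{introthm}

For $w=1$ we have $o_\partial=n$ on odd circles. The numbers $t$, $b$, $|W|$, $d$ of \cite{KW25} are our $b_0$, $b_0+b_1$, $(n-1)P$, $m'/m$. With this dictionary, the case $w=1$ recovers \cite[Theorem 1]{KW25} and removes its hypothesis $b=t$. For $P=1$, $n$ even and $m'=nm$ with $m$ odd, it gives the PI-degree $(n/2)^gm^{g(n^2-1)}$, which is the value expected in \cite{BFR26} for the corresponding graph algebra. The other extreme, $w_e=w_0$ for all $e$, is the reduced algebra.

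\begin{introthm}[Theorem~\ref{thm:reduced}]\label{main3}
Suppose $\Si$ is triangulable. For all $n$ and all roots of unity, $\rS_n(\Si)=\cS_{w_0}$ and
\[
\rankZ\rS_n(\Si)=2^{\mathsf e(w_0)}\,\delta^{\,r-b_0}\,m^{(n^2-1)r-\binom n2P-(n-1)b_0-\lfloor n/2\rfloor b_1}.
\]
If $q$ has odd order, $\rS_n(\Si)$ is an Azumaya algebra.
\end{introthm}

We first twist the skein algebra by a cocycle so that the Frobenius image becomes central. This is modelled on the relation between the standard and the Dipper--Donkin quantum groups \cite{DD91,DPW91}; Frobenius maps for $\cS_n(\Si)$ itself are constructed in \cite{Wan23,KLW25}. We then find the semisimple quotient of every fiber over that image. As in \cite{DL94}, the strata are cut out by quantum minors. On the open stratum we use the idea that quantum moment maps make the gauge action inner \cite{Ale94,GJS19,BFR26}. The passage to the other strata resembles Cauchon's deletion of derivations \cite{Cau03}. Finally we undo the twist. This requires knowing how sign symmetries of $\rho$ act on the fiber, and the trace computation of Section~\ref{sec:inner} supplies that information.

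\subsection{Further directions}
Like \cite{KW25}, we do not treat interior punctures. The algebra of the once-punctured monogon is closely related to the De Concini--Kac quantum group, so an equally elementary formula should not be expected there. It would be natural to reduce the general case to that algebra and Theorem~\ref{main1}. We also do not describe extensions between irreducible representations.

\section{Preliminaries}
This section collects the facts about skein algebras that we quote, and defines the group $G_w$.

\subsection{Notations}\label{ss:not}
We keep the notation of the introduction, work over $\bC$ with $n\ge2$, and put $t=q^2$ and $\cS=\cS_n(\Si)$. If $\ord q$ is odd, then $q^m=1$ and $m'=\delta m$. If $\ord q$ is even, then $q^m=-1$, $m'=2\delta m$, and $n/\delta$ is odd. In both cases $2nm/m'$ is an integer prime to $m$.

Write $[k]=\{1,\dots,k\}$ and $\bar i=n+1-i$. Let $\be_i$ be the standard basis of $\bZ^n$, and $\be_J=\sum_{j\in J}\be_j$. The standard inner product is $(\ ,\ )$, the sum of the entries of $\mu$ is $|\mu|$, and $\one$ is a vector of ones. Put
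\[
\langle\mu,\nu\rangle=\sum_{j\le i}\mu_j\nu_i,\qquad \omega(\mu,\nu)=\langle\mu,\nu\rangle-\langle\nu,\mu\rangle .
\]
Then $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)+|\mu||\nu|$. We extend these forms to $\bZ^{\tE}=(\bZ^n)^E$ by summing over $E$. Left and right multiplication by $y$ are $L(y)$ and $R(y)$.

\subsection{Stated $\SL(n)$-skein algebras and systems of arcs}
See \cite{LS21} or \cite[Section 2]{KW25} for the definition of $\cS$. The Hopf algebra $\cO_q=\cO_q(\SL(n))$ has generators $u_{ij}$, antipode $S$, and a cobraiding $\br_q$ whose nonzero values on generators are
\[
\br_q(u_{jj},u_{ii})=\zeta^{-1}q^{\delta_{ij}},\qquad \br_q(u_{ij},u_{ji})=\zeta^{-1}(q-q^{-1})\quad(i>j).
\]
Right comodules are braided by $y\otimes y'\mapsto\sum y'_{(0)}\otimes y_{(0)}\,\br_q(y_{(1)},y'_{(1)})$.

By \cite{LS21}, $\cO_q$ is the skein algebra of the bigon, and $u_{ij}$ is the arc with initial state $i$ and terminal state $j$. Rotation of the bigon is an involution $\vartheta$. It preserves products, reverses coproducts, and sends $u_{ij}$ to a nonzero multiple of $S(u_{\bar i\bar j})$. Each boundary edge of a surface makes its skein algebra a right $\cO_q$-comodule algebra. For the bigon, the coactions at the terminal and initial ends of the arc are
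\begin{equation}\label{eq:coact}
f\mapsto\textstyle\sum f_{(1)}\otimes f_{(2)},\qquad f\mapsto\sum f_{(2)}\otimes\vartheta f_{(1)}.
\end{equation}

A \textbf{system} is a finite set $\cC$ of disjoint oriented arcs with ends on boundary edges. The ends on an edge are ordered by the boundary orientation, and they divide the edge into \textbf{gaps}. By \eqref{eq:coact}, $\cO_q^{\otimes\cC}$ has one coaction for each end. The \textbf{fused product} of $y,y'\in\cO_q^{\otimes\cC}$ is defined as follows. On an edge with ends $1<\dots<k$, regard $y\otimes y'$ as having legs $y_1\cdots y_k\,y'_1\cdots y'_k$, and braid them into the order $y_1y'_1\cdots y_ky'_k$. Do this on every edge and then multiply. So a leg of $y$ is braided with each \emph{earlier} leg of $y'$.

A system is \textbf{saturated} if it is maximal with the property that each complementary region contains exactly one puncture. Its arcs form a basis of $H=H_1(\Si,\partial\Si)\cong\bZ^r$.

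\begin{thm}[\cite{LS21,LY23}]\label{thm:LS}
Let $j_\cC\colon\cO_q^{\otimes\cC}\to\cS$ be induced by bigon neighborhoods of the arcs, with heights decreasing along each boundary edge.
\begin{enumerate}
\item[(a)] The map $j_\cC$ is an algebra homomorphism for the fused product. It takes the ordered product of the coactions at the ends on $e$ to the coaction at $e$.
\item[(b)] If $\cC$ is saturated, $j_\cC$ is bijective.
\item[(c)] $\cS$ is a domain of Gelfand--Kirillov dimension $(n^2-1)r$.
\end{enumerate}
\end{thm}

Part (a) is the height exchange formula, equivalently the description by braided tensor products, of \cite{LS21}. Part (b) is \cite[Theorem 8.8]{LS21}, and part (c) is in \cite[Section 6]{LY23}. We fix a saturated system $\cB$.

\subsection{The degree lattice}\label{ss:lattice}
Let $\partial\colon H\to\bZ^E$ be the boundary map. Its image is the lattice $\bZ^E_0$ of vectors with sum zero. If $\gamma=\sum\gamma_aa$ is a combination of the arcs of a system, put $\gamma_p=\gamma_a$ at the terminal end $p$ of $a$, and $\gamma_p=-\gamma_a$ at its initial end. Define
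\[
\Omega(\gamma,\gamma')=\sum_{p>p'}(\gamma_p\gamma'_{p'}-\gamma_{p'}\gamma'_p),\qquad
s(\gamma,\gamma')=\sum_{p>p'}\gamma_p\gamma'_{p'}+\sum_a\gamma_a\gamma'_a ,
\]
where $p,p'$ run over ends on a common edge. Up to a global sign, $s$ is the intersection number after the ends of $\gamma$ are slid back to the punctures. Also
\begin{equation}\label{eq:s}
2s(\gamma,\gamma')=\Omega(\gamma,\gamma')+(\partial\gamma,\partial\gamma').
\end{equation}
So both forms are well defined on $H$.

Each gap of $\cB$ can be reached from the beginning of some edge by an arc $c$ disjoint from $\cB$. Then $s(c,\gamma)$ is the sum of the $\gamma_p$ over the ends before that gap. Hence $s$ is unimodular. The \textbf{corner arc} $c_e$ runs around a puncture, from the beginning of $e^+$ to the end of $e$. For $u\in\bZ^E$ put $\sfc(u)=\sum u_ec_e$, and let $\tau$ also denote the shift $e\mapsto e^+$. Then
\begin{equation}\label{eq:c}
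\partial\sfc(u)=(1-\tau)u,\qquad s(\sfc(u),\gamma)=(u,\partial\gamma),\qquad \Omega(\sfc(u),\gamma)=((1+\tau)u,\partial\gamma).
\end{equation}

Let $\pi\colon\bZ^{\tE}\to\bZ^E$ sum over the fibers, let $\pi^*$ be its transpose, and let $K=\ker\pi$. Put
\[
\Lambda=\{\alpha=(\lambda,\gamma)\in\bZ^{\tE}\oplus H\mid\pi\lambda=\partial\gamma\},\qquad \bT=\mathrm{Hom}(\Lambda,\bC^*).
\]
The rank of $\Lambda$ is $(n-1)P+r$. We write $\bT[m]$ for the $m$-torsion of $\bT$. An arc $a$ with states $i,j$ has weight $\be_j$ at its terminal end, weight $-\be_{\bar i}$ at its initial end, and homology class $a$. This grades $\cS$ by $\Lambda/\Lambda_{\det}$, where $\Lambda_{\det}=\{(\pi^*\partial\beta,n\beta)\mid\beta\in H\}$. The group $\bT_0\subset\bT$ is the annihilator of $\Lambda_{\det}$.

Set
\[
\varphi(\alpha,\alpha')=q^{(\lambda,\lambda')}\zeta^{-\Omega(\gamma,\gamma')},\qquad
\Phi(\alpha)=\varphi(\alpha,\cdot)^m\in\bT,\qquad Y(\alpha)=n\lambda-\pi^*\pi\lambda\in K.
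\]
Since $|\lambda|=0$, the number $(\lambda,\lambda)$ is even. So $\Phi(\alpha)(\alpha')$ is alternating in $\alpha,\alpha'$, and it descends to the finite group $\Phi(\Lambda)$. For a type $w$, with $\tau$ as in \eqref{eq:tau}, define
\begin{equation}\label{eq:Gw}
\Lambda_w=\{\alpha\in\Lambda\mid(1+\tau)Y(\alpha)\equiv0\bmod m'\},\qquad G_w=\Phi(\Lambda_w)\subset\bT .
\end{equation}

\section{A twisted form of the skein algebra}
We now replace $\cS$ by an algebra $A$ which depends only on $t=q^2$, and we describe a large central subalgebra of $A$.

\subsection{The twist}
Let $\hS=\bigoplus_{\alpha\in\Lambda}\cS_{\alpha+\Lambda_{\det}}z^\alpha\subset\cS\otimes\bC[\Lambda]$. The elements $z^\alpha$ with $\alpha\in\Lambda_{\det}$ are central units, and setting them equal to $1$ recovers $\cS$. Let $A$ be the space $\hS$ with the product
\[
y*y'=\sigma(\alpha,\alpha')\,yy',\qquad \sigma(\alpha,\alpha')=\hat q^{\,n^2\omega(\lambda,\lambda')+(n^2+n)\Omega(\gamma,\gamma')},
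\]
for $y,y'$ of degrees $\alpha,\alpha'$. Both $\hS$ and $A$ are domains, they have the same graded ideals, and $\bT$ acts on both. By \eqref{eq:s}, the integer $\omega(\lambda,\lambda')+\Omega(\gamma,\gamma')+(\lambda,\lambda')$ is even. Therefore
\begin{equation}\label{eq:sigma}
\sigma(\alpha,\cdot)^2\varphi(\alpha,\cdot)\in\bT[m].
\end{equation}

Let $\cO$ be the deformation of the Hopf algebra $\cO_q(\GL(n))$ by the cocycle $q^{\omega/2}$ on weights. This is the quantum group of Dipper and Donkin. We call its generators $x_{ij}$. Generators in one column commute, and $x_{kj}x_{ki}=t\,x_{ki}x_{kj}$ for $j<i$. Multiply the deformed braiding by $(q\zeta)^{|\mu||\nu|}$ on weights $\mu,\nu$. This gives a cobraiding $\br$ of $\cO$ whose nonzero values on generators are
\begin{equation}\label{eq:r}
\br(x_{jj},x_{ii})=t^{\langle\be_j,\be_i\rangle},\qquad\br(x_{ij},x_{ji})=t-1\quad(i>j).
\end{equation}

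\begin{lem}\label{lem:twist}
Formula \eqref{eq:coact} and Theorem~\ref{thm:LS}\,(a),(b) hold with $(\cS,\cO_q,\br_q)$ replaced by $(A,\cO,\br)$, after $j_\cC$ is rescaled on weight spaces.
\end{lem}
\begin{proof}
Passing from $\cS$ to $\hS$ replaces $\SL(n)$ by $\GL(n)$. The cocycle gives a braided equivalence of comodule categories. It therefore commutes with forming fused products, and it twists a comodule algebra by $q^{\omega(\lambda,\lambda')/2}$. The substitution $\be_i\mapsto-\be_{\bar i}$ changes the sign of $\omega$, so the twisted bigon algebra is $\cO$ itself. Rescaling the braiding multiplies the fused product by $(q\zeta)^{\sum_{p>p'}\gamma_p\gamma'_{p'}}$. This bicharacter of $\bZ^\cC$ has commutator $(q\zeta)^\Omega$, so it is cohomologous to the remaining factor of $\sigma$.
\end{proof}

From now on $j_\cC$ takes values in $A$, and products are taken in $A$ unless we say otherwise.

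\subsection{The Frobenius center}
We use the following standard facts \cite{DD91}, \cite[Chapter 3]{Don98}. The elements $x_{ij}^m$ and $\det^{-m}$ generate a central Hopf subalgebra $Z_\cO\cong\bC[\GL(n)]$. The ordered monomials with exponents less than $m$ form a $Z_\cO$-basis of $\cO$, for any order of the generators. The $m$-th power of a quantum minor is a nonzero multiple of the same minor of $(x_{ij}^m)$. In particular $\vartheta(Z_\cO)=Z_\cO$.

By \eqref{eq:r}, the matrices $(\br(x_{ij},x_{kl}))_{k,l}$ and $(\br(x_{kl},x_{ij}))_{k,l}$ have $m$-th power $\delta_{ij}$ times the identity. Hence $\br$ is trivial whenever one argument lies in $Z_\cO$. Let $\cO_M$ be the fiber of $\cO$ at $M\in\GL(n)$. The fiber $\fo$ at the identity is a Hopf algebra of dimension $m^{n^2}$. It coacts on each $\cO_M$ at both ends, so $\fo^*$ acts.

\begin{lem}\label{lem:small}
\textup{(a)} The algebra $\fo^*$ is generated by the $\br(x_{ij},\cdot)$ and $\br(\cdot,x_{ij})$.

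\textup{(b)} The algebra $\End(\cO_M)$ is generated by left multiplications and the action of $\fo^*$ at the terminal end. The $\fo$-coinvariants of $\cO$ at either end are $Z_\cO$.
\end{lem}
\begin{proof}
(a) Let $\fo_-$ and $\fo_+$ be the lower and upper triangular quotients of $\fo$. It suffices to show that the coproduct $\fo\to\fo_-\otimes\fo_+$ is injective, and that $\br\colon\fo_-\times\fo_+\to\bC$ is nondegenerate.

The image of the coproduct contains $x_{ik}\otimes x_{kj}$ for all $i,j\ge k$, by induction on $k$. Indeed, this is immediate if $\min(i,j)=k$, and in general the element equals $(x_{ik}\otimes x_{kk})(x_{kk}\otimes x_{kk})^{-1}(x_{kk}\otimes x_{kj})$. The $m^n$ monomials in the $1\otimes x_{kk}$ normalize the image, and together with it they generate $\fo_-\otimes\fo_+$. So the image has dimension at least $m^{n^2}$, which proves injectivity.

The right kernel of $\br$ is stable under the operators $\sU_{ij}f=\sum f_{(1)}\br(x_{ij},f_{(2)})$. Those with $i>j$ lower the grading in which $x_{kl}$ has degree $l-k$. So if the kernel is nonzero, it contains some $f\ne0$ killed by all of them. Suppose that $f$ involves a generator $x_{kl}$ with $l>k$, and take $k$ minimal. Write each monomial of $f$ as $f_1x_{kl}^pf_2$, where $f_2$ is the rest of row $k$. We have $\sU_{lk}(ff')=\sum_i\sU_{ik}(f)\sU_{li}(f')$. Moreover $\sU_{ik}f_1=0$ for $i>k$, and $\sU_{li}f_2=0$ for $i<l$. Hence $\sU_{lk}$ sends the monomial to a nonzero multiple of $(t^p-1)f_1x_{kk}x_{kl}^{p-1}f_2$. Since $p<m$, this contradicts $\sU_{lk}f=0$. So $f$ is a combination of diagonal monomials. On these $\br=t^{\langle\ ,\ \rangle}$ is nondegenerate, because $\langle\ ,\ \rangle$ is unimodular. Thus $f=0$, a contradiction.

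(b) The map $\cO_M\otimes\cO_M\to\cO_M\otimes\fo$, $f\otimes f'\mapsto\sum ff'_{(1)}\otimes f'_{(2)}$, is onto because $\cO$ has an antipode. It is bijective by dimension. Dualizing over $\cO_M$ gives $\cO_M\otimes\fo^*\cong\End(\cO_M)$. If $f\in\cO$ is coinvariant at the terminal end, then $R(f)$ commutes with all these operators. So $f$ is a scalar in each fiber, and $f\in Z_\cO$. Apply $\vartheta$ for the other end.
\end{proof}

The subalgebra $Z=j_\cB(Z_\cO^{\otimes\cB})$ is central in $A$, and its spectrum is $X=\GL(n)^\cB$. For $\rho\in X$ with maximal ideal $\fm_\rho$, put $A_\rho=A/\fm_\rho A$. As a vector space, $A_\rho=\bigotimes_{a\in\cB}\cO_{\rho(a)}$. We let $\bT$ act on $X$ by dividing the degrees in $Z$ by $m$. Thus the automorphism $h\in\bT$ of $A$ acts on $X$ as $h^m$.

\begin{lem}\label{lem:hol}
For every arc $c$ we have $j_c(Z_\cO)\subset Z$. Let $\rho(c)$ be the value of the matrix $(j_c(x_{ij}^m))$ at $\rho$. For a fixed antidiagonal matrix $\dot w$, the map $c\mapsto\dot w\rho(c)$ is the holonomy of a $\PGL(n)$-local system trivialized along the boundary edges.
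\end{lem}
\begin{proof}
On $Z_\cO$, the involution $\vartheta$ is dual to $M\mapsto\dot w^{-1}M^{-1}\dot w$, for an antidiagonal $\dot w$ with scalar square. Hence the coactions at the edges act on the matrices $\dot w\rho(a)$ as gauge transformations, and reversing an arc inverts its matrix up to a scalar.

Consider a triangle with a saturated system $\{a,a'\}$ of composable arcs, and let $c$ be their composite. The element $j_c(x_{ij}^m)$ is $\fo$-coinvariant at each edge. Two of the edges carry just one end each, of $a$ and of $a'$. So this element lies in $Z_\cO\otimes Z_\cO$ by Lemma~\ref{lem:small}(b). The gauge group $\GL(n)^3$ acts transitively on $\GL(n)^2$ with diagonal stabilizer. Equivariance then forces $\dot w\rho(c)$ to be a scalar multiple of $\dot w\rho(a)\dot w\rho(a')$.

Embedding the triangle, we get the same identity for any three disjoint arcs that bound a disc in $\Si$ together with three boundary intervals. Every arc is obtained from parallel copies of arcs of $\cB$ by reversals and such compositions.
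\end{proof}

In particular $Z$ does not depend on $\cB$. The torus $\bT$ acts on $X$ by diagonal gauge transformations and by rescaling each $\rho(a)$. Hence $X/\bT$ is the set of isomorphism classes of framed local systems, and the stabilizer of $\rho$ in $\bT$ is $\Aut(\rho)$. This is how we form $G_\rho=G_w\cap\Aut(\rho)$.

\subsection{Strata}\label{ss:strata}
For $J\subset[n]$, let $\Delta_{e,J}$ be the image under $j_{c_e}$ of the quantum minor with rows $1,\dots,|J|$ and columns $J$. Order subsets of equal size entrywise. For a type $w$ and $k\in[n]$, put
\[
J_{e,k}=w_e^{-1}\{n-k+1,\dots,n\},\qquad\Delta_{e,k}=\Delta_{e,J_{e,k}}.
\]
Let $X_w$ be the set of $\rho$ such that, for all $e$ and $k$, $J_{e,k}$ is the largest column set of a nonzero minor in the first $k$ rows of $\rho(c_e)$. By the Bruhat decomposition, these sets partition $X$. This is the precise definition of the type. Type $w_0$ means that every $\rho(c_e)$ is lower triangular, that is, the two flags agree at every puncture.

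Let $I_w$ be the ideal generated by the $\Delta_{e,J}$ with $J\not\le J_{e,|J|}$. We use the same notation in $A$, $\hS$ and $\cS$. Define
\[
A_w=(A/I_w)[\Delta_{e,k}^{-1}],\qquad\cS_w=(\cS/I_w)[\Delta_{e,k}^{-1}].
\]
The next lemma shows that the inverted elements are normal. Write $y\mapsto\sum y_{(0)}\otimes y_{(e)}$ for the coaction at $e$. Let $\sU^e_{J'J}y=\sum y_{(0)}\br(f,y_{(e)})$, where $f$ is the minor with rows $J'$ and columns $J$.

\begin{lem}\label{lem:corner}
\textup{(a)} There is $h\in\bT[m]$, depending on $e$ and $|J|$, such that
\begin{equation}\label{eq:corner}
\Delta_{e,J}\,y=\sum_{J'\ge J}h(\sU^e_{J'J}y)\,\Delta_{e,J'}\qquad(y\in A).
\end{equation}

\textup{(b)} If $\rho\in X_w$, then $I_wA_\rho$ is nilpotent and the $\Delta_{e,k}$ are units in $A_\rho$.

\textup{(c)} For each $\bb\in\bZ^{\tE}$ there is a Laurent monomial $\Delta^\bb$ in the $\Delta_{e,k}$, of degree $((1-\tau)\bb,\sfc(\pi\bb))$. Modulo $I_w$, conjugation by $\Delta^\bb$ for the product of $\hS$ is the element $h_\bb\in\bT$ given by
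\[
h_\bb(\alpha)=\zeta^{((1+\tau)\bb,Y(\alpha))}.
\]
\end{lem}
\begin{proof}
(a) Use the fused product for $\cB\cup\{c_e\}$, and let $k=|J|$. The terminal end of $c_e$ is last on $e$, and its initial end is first on $e^+$. So in $\Delta_{e,J}y$ only the terminal leg is braided. This produces the operators $\sU^e_{J'J}$, which vanish unless $J'\ge J$. In $y\Delta_{e,J}$ only the initial leg is braided, and this can only lower the row set. Since $[k]$ is minimal, we just get the factor $t^{-\langle\lambda_{e^+},\be_{\{n-k+1,\dots,n\}}\rangle}$ for $y$ of degree $(\lambda,\gamma)$. Let $h$ be the inverse of this character.

(b) By the same minimality, $\Delta_{e,J}^m$ is a nonzero multiple of $j_{c_e}$ of the $m$-th power of the minor, even if $e=e^+$. So it is a multiple of the corresponding minor of $\rho(c_e)$. By \eqref{eq:corner}, the generators of $I_w$, listed in decreasing order, are each normal modulo the preceding ones. They are nilpotent in $A_\rho$, and (b) follows.

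(c) The vectors $\be_{J_{e,k}}$, placed at $e$, form a basis of $\bZ^{\tE}$, so it suffices to treat $\Delta_{e,k}$. Modulo $I_w$, only the term $J'=J$ survives in \eqref{eq:corner}. It gives the factor $t^{\langle\bb,\lambda\rangle+\langle\lambda,\tau\bb\rangle}$. Dividing by $\sigma(\deg\Delta_{e,k},\alpha)^2$ and using \eqref{eq:c} gives $h_\bb(\alpha)$.
\end{proof}

Note that $\Lambda_w$ is the common kernel of the $h_\bb$.

\begin{lem}\label{lem:generic}
If $\Si$ is triangulable, each $X_w$ contains a point with $\Aut(\rho)=1$.
\end{lem}
\begin{proof}
As in \cite{FG06}, put a generic triple of flags on each triangle of a triangulation, and glue along the interior edges by matching pairs of opposite flags. This gives a point of $X_{w_0}$. It has no automorphisms, since a generic triple of flags has none. Now apply an upper unipotent gauge transformation $M_e$ at each edge. This multiplies $\rho(c_e)$ by $M_e$ on the right and by a lower triangular matrix on the left. Every Bruhat cell for the lower triangular group contains such matrices $M_e$ arbitrarily close to $1$. Having trivial stabilizer in $\bT$ is an open condition, so the lemma follows.
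\end{proof}

\section{Fibers over the Frobenius center}
The goal of this section is the following theorem. We prove it by induction on $\ell(w)$.

\begin{thm}\label{thm:fiber}
\textup{(a)} For $\rho\in X_w$, the algebra $F_\rho=A_\rho/I_wA_\rho$ has dimension $m^{n^2r-\ell(w)}$, and its only $\bT[m]$-stable ideals are $0$ and $F_\rho$. In particular $F_\rho$ is the quotient of $A_\rho$ by its radical.

\textup{(b)} The algebras $A_w$ and $\cS_w$ are domains, and $\GK\cS_w\le(n^2-1)r-\ell(w)$.
\end{thm}

\subsection{The open stratum}
Let $w=1$. Then $I_w=0$, and (b) follows from Theorem~\ref{thm:LS}(c). Let $\cD\subset\End(A_\rho)$ be generated by $\bT[m]$ and by all left and right multiplications. For (a), it suffices to prove $\cD=\End(A_\rho)$. Since $\cD$ is finite-dimensional, a matrix over $\cD$ that is invertible as an operator has its inverse over $\cD$.

For an end $p$ of $\cB$, define $n\times n$ matrices of operators by
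\[
\sU^p_{ij}y=\textstyle\sum y_{(0)}\br(x_{ij},y_{(p)}),\qquad\sV^p_{ij}y=\sum y_{(0)}\br(y_{(p)},x_{ij}).
\]
They are invertible, and lower and upper triangular respectively. If $e$ carries the ends $1<\dots<k$, put $\sU^{\le p}=\sU^p\cdots\sU^1$ and $\sV^{>p}=\sV^{p+1}\cdots\sV^k$. Then $\sU^e=\sU^{\le k}$. Also put $\sW^e_{ji}y=\sum y_{(0)}\br(y_{(e)},\vartheta x_{ij})$.

\smallskip\noindent\textbf{Step 1: $\sU^e$ has entries in $\cD$.}
Fix $i$ and put $J_l=\{l,i+1,\dots,n\}$ for $l\le i$. The subsets $J'\ge J_j$ are the $J_l$ with $j\le l\le i$. By triangularity, $\sU^e_{J_lJ_j}$ is a nonzero multiple of $\sU^e_{lj}$ times an element of $\bT[m]$. The minor $\Delta_{e,J_i}$ is a unit. So \eqref{eq:corner} for $J=J_j$ expresses $\sU^e_{ij}$ through $\cD$ and the $\sU^e_{lj}$ with $l<i$. Now use induction on $i$.

\smallskip\noindent\textbf{Step 2: $(\sU^{\le p})^{-1}\sV^{>p}$ has entries in $\cD$ for $0\le p\le k$.}
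Let $c$ be an arc disjoint from $\cB$, running from the beginning of an edge $e'$ to the gap after $p$. Let $\sL$ and $\sR$ be the matrices of left and right multiplication by the $j_c(x_{ij})$. Put $\sP_{ij}y=j_{\cB\cup\{c\}}(x_{ij}\otimes y)$. The definition of the fused product gives
\begin{equation}\label{eq:gap}
\sL=\sP\,\sU^{\le p},\qquad\sR^T=(\sP\,\sV^{>p})^T\,\sW^{e'} .
\end{equation}

The matrix $(j_c(x_{ij}))$ has a left inverse over $A$. This is clear if $e\ne e'$. If $e=e'$, the fused product of $f$ and $x_{il}$ is $\sum_j(T_{ij}f)x_{jl}$, where the map $(f_i)\mapsto(\sum_iT_{ij}f_i)_j$ is a braiding and so is bijective. We can therefore choose $(f_i)$ to be sent to any row of $(S(x_{ij}))$. Since $A_\rho$ is finite-dimensional, the left inverse is an inverse there. Hence $\sL$ and $\sR^T$ are invertible.

For a corner arc we have $\sU^{\le p}=\sU^e$ and $\sV^{>p}=1$. By Step 1 and \eqref{eq:gap}, first $\sP$ and then $\sW^{e^+}$ has entries in $\cD$. For general $c$, it follows that $\sP\sV^{>p}$ has entries in $\cD$. So does $\sL^{-1}\sP\sV^{>p}=(\sU^{\le p})^{-1}\sV^{>p}$.

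\smallskip\noindent\textbf{Step 3: each $\sU^p$ and $\sV^p$ has entries in $\cD$.}
Dividing two consecutive matrices from Step 2 gives $(\sU^{\le p-1})^{-1}\sV^p\sU^p\sU^{\le p-1}$. By induction on $p$, the product $\sV^p\sU^p$ has entries in $\cD$. By Gaussian elimination, so do its unipotent factors and its diagonal factor. On an element of weight $\mu$ at $p$, the diagonal entry $\sV^p_{ii}\sU^p_{ii}$ acts by $t^{\mu_i+|\mu|}$. The operator $t^{|\mu|}$ lies in $\bT[m]$, because $|\mu|=\gamma_p$. So each $t^{\mu_i}$ lies in $\cD$, and hence so do $\sU^p_{ii}$ and $\sV^p_{ii}$.

\smallskip
By Lemma~\ref{lem:small}(a), $\cD$ now contains the action of $\fo^*$ at every end. Undoing the braidings in the fused product, we see that $\cD$ also contains the left multiplications of the ordinary tensor product $\bigotimes_a\cO_{\rho(a)}$. Lemma~\ref{lem:small}(b) gives $\cD=\End(A_\rho)$.

\subsection{The inductive step}
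Let $w\neq1$. Choose $e$ and $i$ with $w_e(i)>w_e(i+1)$, and let $s_i=(i\ \,i+1)$. Replace $w_e$ by $w_es_i$ to get a type $w'$ with $\ell(w')=\ell(w)-1$. The symbols $J_{e',k}$ and $\Delta_{e',k}$ will refer to $w$. For $w'$, the set $J_{e,k}$ is replaced by $s_iJ_{e,k}\ge J_{e,k}$.

Let $\cO'$ be the quotient Hopf algebra of $\cO$ by all off-diagonal generators except $x_{i,i+1}$. It has a basis of diagonal Laurent monomials times powers of $\xi=x_{ii}^{-1}x_{i,i+1}$. It coacts on $A$ at $e$. Call an element \emph{invariant} if its image does not involve $\xi$.

The minor $\Delta_{e',J}$ is invariant unless $e'=e$, $i+1\in J$ and $i\notin J$. In that case its image has one extra term, which is linear in $\xi$ and has coefficient $\Delta_{e,s_iJ}$. The set $s_iJ_{e,k}$ contains $i$ only if it contains $i+1$, so $s_iJ\le s_iJ_{e,k}$ implies $J\le s_iJ_{e,k}$. Thus $I_{w'}$ is a subcomodule. All the $\Delta_{e',k}$ are invariant. Hence $\cO'$ coacts on the central localization
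\[
B=(A/I_{w'})[\Delta_{e',k}^{-m}\mid e'\in E,\ k\in[n]].
\]

Let $B_0\subset B$ be the subalgebra of invariants. Choose $k$ with $s_iJ_{e,k}\ne J_{e,k}$, and put $x=\Delta_{e,s_iJ_{e,k}}\Delta_{e,k}^{-1}$. The part of the image of $x$ that involves $\xi$ is a nonzero multiple of $1\otimes\xi$. For any homogeneous $y$, the coefficient of the highest power of $\xi$ in the image of $y$ is invariant, by coassociativity. Subtracting elements of $B_0x^j$ and using induction on that power, we find $B=\bigoplus_{j\ge0}B_0x^j$.

Since $\Delta_{e,s_iJ_{e,k}}$ is normal modulo $I_{w'}$, we have $xB=Bx$. Since $\xi$ commutes with diagonal monomials up to powers of $t$, there is $\theta\in\bT[m]$ such that $xy-\theta(y)x$ is invariant for $y\in B_0$. This element lies in $Bx$, so it is zero. Therefore
\begin{equation}\label{eq:ore}
B=B_0[x;\theta].
\end{equation}

The image $Z_B$ of the localized center $Z[\Delta_{e',k}^{-m}]$ is a subcomodule containing $x^m$, and its coaction involves only powers of $\xi^m$. The same argument gives $Z_B=(Z_B\cap B_0)[x^m]$. The type of a point of $Z_B$ lies between $w'$ and $w$ in the Bruhat order. So it is $w$ where $x^m=0$, and $w'$ elsewhere.

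Let $\rho\in X_w$. Apply at $e$ the gauge transformation by the elementary matrix with entry $1$ in position $(i,i+1)$. We get a point $\rho'\in X_{w'}$ at which no $\Delta_{e',k}^m$ vanishes. By induction $B/\fm_{\rho'}B=F_{\rho'}\ne0$. So $\rho'$ and its translate $\rho$ are points of $Z_B$, and they restrict to the same maximal ideal $\mathfrak n$ of $Z_B\cap B_0$. Put $F=B_0/\mathfrak nB_0$. By \eqref{eq:ore},
\[
F_{\rho'}=F[x;\theta]/(x^m-x^m(\rho')),\qquad F=B/(x,\fm_\rho).
\]
So $\dim F=m^{-1}\dim F_{\rho'}$. A nontrivial $\bT[m]$-stable ideal of $F$ would generate one of $F_{\rho'}$, so there is none. In particular $F$ is semisimple. It is the quotient of $A_\rho$ by an ideal contained in the nilpotent ideal $I_wA_\rho$. Hence $F=F_\rho$, which proves (a).

The ring $B[x^{-1}]$ is a localization of the domain $A_{w'}$. By \eqref{eq:ore}, $B/xB\cong B_0$ is a domain. Each of its simple modules lies over a point of $X_w$, and so is killed by $I_w$. A finitely generated PI domain has zero Jacobson radical, so $B/xB=A_w$. The decomposition \eqref{eq:ore} is graded, and the units $z^\alpha$ with $\alpha\in\Lambda_{\det}$ lie in $B_0$. So we may undo the twist and set these units equal to $1$. This embeds a skew polynomial ring over $\cS_w$ in a central localization of $\cS_{w'}$, and (b) follows. This completes the proof of Theorem~\ref{thm:fiber}.\qed

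\section{Inner automorphisms of the fibers}\label{sec:inner}
To undo the twist, we need to know which elements of $\bT$ act on $F_\rho$ by inner automorphisms, and the degrees of the units that implement them. This is the technical core of the paper.

\subsection{Twisted traces}
Let a finite abelian group $\Gamma$ act on a finite-dimensional algebra $B$. Suppose that the semisimple quotient $F$ of $B$ has no nontrivial $\Gamma$-stable ideal. The character group $\Gamma^\vee$ grades $F$. Let $\cL(F)$ be the group of pairs $(\eta,h)\in\Gamma^\vee\times\Gamma$ such that $h=\Ad(z)$ on $F$ for some unit $z\in F_\eta$. An \textbf{$h$-trace} is a linear form $T$ on $F$ with $T(yy')=T(y'h^{-1}(y))$.

\begin{lem}\label{lem:traces}
\textup{(a)} The group $\cL(F)$ has order $|\Gamma|$, and it is its own annihilator for the pairing $\eta(h')\eta'(h)$.

\textup{(b)} The restrictions of $h$-traces to $F_\eta$ form a space of dimension $1$ if $(\eta,h)\in\cL(F)$, and $0$ otherwise.

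\textup{(c)} The function $\tr(L(y)R(y')h^{-1}|_B)$ is an $h$-trace in $y$ and an $h^{-1}$-trace in $y'$.
\end{lem}
\begin{proof}
The group $\Gamma$ permutes the simple factors of $F$ transitively, say with stabilizer $\Gamma_0$. Let $F^{(h)}$ be the space of $z$ with $zy=h(y)z$ for all $y$. It is zero if $h\notin\Gamma_0$. Otherwise it has one line in each factor, so it is induced from a character of $\Gamma_0$. It then contains $[\Gamma:\Gamma_0]$ characters of $\Gamma$, once each, and the eigenvectors are units. This gives $|\cL(F)|=|\Gamma|$. Computing the commutator of two such units in two ways shows that $\cL(F)$ is isotropic, and (a) follows.

The $h$-traces are the forms $y\mapsto\tr L(yz')$ with $z'\in F^{(h^{-1})}$, which gives (b). In (c), the operator is nilpotent if $y$ or $y'$ lies in the radical. The identities follow from the cyclicity of the trace.
\end{proof}

Filter the quantum matrix algebra generated by the $x_{ij}$ by giving $x_{ij}$ the degree $ij$. In the associated graded algebra $\gr\cO$, the generators commute up to powers of $t$. The leading term of a minor is the product of its diagonal entries.

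\begin{lem}\label{lem:onearc}
Let $h$ be an automorphism of $\cO$ that rescales rows and columns by roots of unity, with $h^m(x_{ij})=\pm x_{ij}$. Call $x_{ij}$ even if the sign is $+$. Let $M\in\GL(n)$ be supported on the even positions.

\textup{(a)} If $h$ fixes the even generators, then $\tr(h^{-1}|_{\cO_M})\ne0$.

\textup{(b)} Suppose the even positions are $I\times J\cup I^c\times J^c$. Let $\Delta,\Delta^c$ be the minors on these two blocks, and put $\Delta'=\Delta^c\det^{-1}$. Suppose that $h$ acts on the even generators as conjugation by the leading term of $\Delta$ in $\gr\cO$. Then
\[
\tr\bigl(L(\Delta)R(\Delta')h^{-1}|_{\cO_M}\bigr)\ne0 .
\]
\end{lem}
\begin{proof}
An operator that is multiplicative on the monomial basis, with $x_{ij}\mapsto a_{ij}x_{ij}$, has trace
\begin{equation}\label{eq:geom}
\prod_{i,j}(1+a_{ij}+\dots+a_{ij}^{m-1}).
\end{equation}
This is nonzero if each $a_{ij}$ satisfies $a_{ij}=1$ or $a_{ij}^m=-1$. Part (a) follows.

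For (b), the Rees algebra of the filtration gives a family of algebras of dimension $m^{n^2}$. Its parameters are the Rees variable and the values of the $x_{ij}^m$. Restrict to values supported on the even positions, and to the open set where $\Delta^m\ne0$. This set is connected. It contains a point with fiber $\cO_M$, and points where the Rees variable vanishes. The operators $\Ad(\Delta)$ and $h$ commute, and $\Ad(\Delta)^m=1$. So $\Ad(\Delta)h^{-1}$ has bounded finite order, and its trace is constant. Where the Rees variable vanishes, the trace is given by \eqref{eq:geom} and is nonzero. Hence
\[
T(y')=\tr\bigl(L(\Delta)R(y')h^{-1}|_{\cO_M}\bigr)\quad\text{satisfies}\quad T(\Delta^{-1})\ne0 .
\]

In the associated graded algebra before twisting, the leading terms of $\Delta$, $\Delta^c$ and $\det$ all commute with the even generators. Their weights satisfy $\mathrm{wt}\,\Delta+\mathrm{wt}\,\Delta^c=\mathrm{wt}\det$. So after twisting, the leading term of $\Delta^c$ acts on the even generators as $h^{-1}\Ad(\det)$. The same argument applied to $\Delta^c$ shows that $\tr(\Ad(\Delta')h)\ne0$.

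By Theorem~\ref{thm:fiber} for the bigon, Lemma~\ref{lem:traces} applies to $\cO_M$ and the group generated by $h$ and $\bT[m]$. By part (c) of that lemma, some $h^{-1}$-trace is nonzero on $\Delta'$. Also $T$ is an $h^{-1}$-trace that is nonzero on $\Delta^{-1}$, which has the same degree as $\Delta'$. By part (b), $T(\Delta')\ne0$.
\end{proof}

\subsection{Sign symmetries}\label{ss:sign}
Fix $\rho\in X_w$ and put
\[
V=\Aut(\rho)\cap\Phi(\Lambda),\qquad\Gamma=\{h\in\bT\mid h^m\in V\}.
\]
The finite group $\Gamma$ contains $\bT[m]$, and it acts on $A_\rho$ and $F_\rho$. A character that depends only on $\gamma$ rescales the matrices $\rho(a)$, so it fixes $\rho$ only if it is trivial. Since $q^{2m}=1$, it follows that $v^2=1$ for all $v\in V$. Likewise $V=1$ if $\ord q$ is odd.

For $(\alpha,h)\in\Lambda\times\bT$ put $h^\natural=h\,\sigma(\alpha,\cdot)^2$. An element of degree $\alpha$ implements $h$ before the twist exactly when it implements $h^\natural$ after it. Define
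\[
\cL=\{(\alpha,h)\mid h^\natural\in\Gamma,\ (\alpha|_\Gamma,h^\natural)\in\cL(F_\rho)\}.
\]
By \eqref{eq:sigma}, $(h^\natural)^m=h^m\Phi(\alpha)^{-1}$. We call this element the \textbf{class} of $(\alpha,h)$. For pairs in $\cL$ it lies in $V$.

\begin{prop}\label{prop:sign}
Every $v\in V$ is the class of some $(\alpha_v,h_v)\in\cL$. If $m$ is odd, we can take $(0,v)$. If $m$ is even, we can take
\begin{equation}\label{eq:hv}
h_v(\alpha)=\zeta^{\frac12((1+\tau)\ve,Y(\alpha))},
\end{equation}
where $\ve\in\{0,1\}^{\tE}$ is a suitable vector with $v(k,0)=(-1)^{(\ve,k)}$ for $k\in K$, and the exponent in \eqref{eq:hv} is an integer.
\end{prop}
\begin{proof}
If $m$ is odd, then $v\in\Gamma$, and $\tr(v|_{A_\rho})\ne0$ by \eqref{eq:geom}. So $(0,v)\in\cL$ by Lemma~\ref{lem:traces}. From now on let $m$ be even, so that $q^m=-1$.

\smallskip\noindent\textbf{Step 1: choice of arcs.}
Since $s$ is unimodular, we can write
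\[
v(\lambda,\gamma)=(-1)^{(\ve,\lambda)}\chi(\gamma),\qquad\chi(\gamma)=(-1)^{s(\beta,\gamma)},
\]
with $\ve\in\{0,1\}^{\tE}$ and $\beta\in H$. By \eqref{eq:c}, replacing $\ve_e$ by $\one-\ve_e$ changes $\beta$ by $c_e$. So we may choose $\beta$ freely within its class in $H/(2H+\sfc(\bZ^E))=H_1(\overline\Si,\partial\overline\Si;\bZ/2)$, where $\overline\Si$ is the compact surface underlying $\Si$. Represent this class by an embedded $1$-manifold. Join endpoints on a common circle in pairs, and absorb closed components by band sums. We may then assume $\beta=\sum_{a\in\cG}a$, where $\cG$ is one of the following:
\begin{enumerate}
\item[(i)] a possibly empty system whose ends lie on pairwise different boundary circles;
\item[(ii)] one nonseparating arc with both ends on one edge, the initial end first.
\end{enumerate}
The complement of $\cG$ is connected, so we may assume $\cG\subset\cB$.

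Call a generator $x_{ij}$ on an arc $a\in\cB$ \emph{even} if $v$ is trivial on its degree. Since $v$ fixes $\rho$, the invertible matrix $\rho(a)$ is supported on the even positions. So if $a$ joins $e$ and $e'$, then $|\ve_e|=|\ve_{e'}|$ when $\chi(a)=1$, and $|\ve_e|=n-|\ve_{e'}|$ otherwise.

Let $E_0$ be the set of edges $e$ with $(\partial\beta)_e=0$. By \eqref{eq:s} and \eqref{eq:c}, $\chi(c_e)=1$ exactly when $e^+\in E_0$. Also $v$ is trivial on the degree of each $\Delta^\bb$, since the $\Delta_{e,k}^m$ do not vanish at $\rho$. Hence $\tau$ carries $\ve_e$ to $\ve_{e^+}$ if $e^+\in E_0$, and to $\one-\ve_{e^+}$ otherwise. So the character \eqref{eq:hv} is
\[
h(\alpha)=\prod_{e\in E_0}\zeta^{(\ve_e,Y_e(\alpha))}.
\]

If $\cG=\emptyset$, then $|\ve_e|$ is constant and $h(\alpha)=q^{(\ve,\lambda)}$. This character has $h^m=v$ and fixes the even generators. By Lemmas~\ref{lem:onearc}(a) and \ref{lem:traces}, $(0,h)\in\cL$, and we are done.

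Assume $\cG\ne\emptyset$. Then $\chi$ is nontrivial on some closed loop, so $|\ve_e|=n/2$ for all $e$. With $\ve^0=\ve-\frac12\one$, we have $h(\alpha)=\prod_{e\in E_0}q^{(\ve^0_e,\lambda_e)}$.

\smallskip\noindent\textbf{Step 2: the degree.}
For $a\in\cG$ we have $\chi(a)=(-1)^{s(a,a)}$. This is $-1$ in case (i) and $1$ in case (ii). Let $a$ run from $e'$ to $e$. Let $\Delta_a$ be the minor of size $n/2$ on $a$ with terminal weight $\ve_e$, and with initial weight $\ve_{e'}-\one$ in case (i) or $-\ve_e$ in case (ii). It is the minor on one of the two blocks of even positions. With $\Delta'_a$ as in Lemma~\ref{lem:onearc}, put
\[
y=\bigotimes_{a\in\cG}\Delta_a,\qquad y'=\bigotimes_{a\in\cG}\Delta'_a,\qquad\alpha_v=\deg y .
\]
The homology class of $y$ is $\frac n2\beta$. Let $\iota=\zeta^{mn/2}$, so that $\iota^2=-1$. By \eqref{eq:s},
\[
h^m(\alpha)=\prod_{e\in E_0}(-1)^{(\ve_e,\lambda_e)}\iota^{-|\lambda_e|},\qquad
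\Phi(\alpha_v)^{-1}(\alpha)=\chi(\gamma)\prod_{e\notin E_0}(-1)^{(\ve_e,\lambda_e)}\iota^{-|\lambda_e|}.
\]
Since $|\lambda|=0$, the pair $(\alpha_v,h)$ has class $v$. By Lemma~\ref{lem:traces}, it remains to prove
\begin{equation}\label{eq:goal}
\tr\bigl(L(y)R(y')(h^\natural)^{-1}|_{A_\rho}\bigr)\ne0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: only the diagonal parts of the braidings contribute.}
The space $A_\rho$ is graded by the weights modulo $m$ at all the ends, and $h^\natural$ preserves this grading. Expand the braidings in $L(y)R(y')$ into weight components. By \eqref{eq:r}, an off-diagonal component moves a nonzero sum of roots $\be_i-\be_j$, $i>j$, from an earlier end to a later one. So for each term other than the diagonal one, the total weight $f$ moved across some gap is nonzero. As $y$ and $y'$ have opposite weights at each end, this term adds $f$ to the total weight after that gap.

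We bound $f$. Let $\mu_p$ be the weight of $y$ at an end $p$ of $\cG$ on this edge. Suppose $p$ lies after the gap. Then the leg of $y'$ at $p$ is not braided across the gap. The leg of $y$ is braided first with the ends before the gap, after which it has some weight $\mu'_p$. If $p$ lies before the gap, the roles are exchanged, and the leg of $y'$ passes from weight $-\mu_p$ to some weight $-\mu'_p$. Therefore $f=\sum_p(\mu'_p-\mu_p)$. Each $\mu'_p$ is a permutation of $\mu_p$, since minors span exterior powers.

In case (i) there is at most one $p$ on the edge. In case (ii) we have $\sum_p\mu_p=0$, and $\sum_p\mu'_p$ is a difference of two $0/1$-vectors. In both cases the entries of $f$ lie in $\{0,\pm1\}$. So $f\not\equiv0\bmod m$, and the term has trace zero.

Up to a nonzero scalar, the diagonal term of the operator in \eqref{eq:goal} is
\begin{equation}\label{eq:diag}
\bigotimes_{a\in\cG}L(\Delta_a)R(\Delta'_a)h_a^{-1}\ \otimes\ \bigotimes_{a\in\cB\setminus\cG}h_a^{-1}.
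\end{equation}
Here $h_a$ rescales each generator on $a$ by $h^\natural$, divided by the power of $t$ that the diagonal braidings contribute to its commutation with $y$. In particular $h_a^m=v$ on the generators.

\smallskip\noindent\textbf{Step 4: the hypotheses of Lemma~\ref{lem:onearc}.}
We must show that conjugation by $y$, computed with diagonal braidings and leading terms, agrees with $h^\natural$ on the even generators. Equivalently, before the twist it must agree with $h$.

Before the twist, a leg of weight $\mu$ and an earlier leg of weight $\nu$ braid with the factor $q^{(\mu,\nu)-|\mu||\nu|/n}$. Modulo multiples of $\one$ we have $\mu_p=\eta_p\ve^0_e$, where $\eta_p=-1$ for the initial end in case (ii), and $\eta_p=1$ otherwise. Consider a leg of weight $\nu$ at an end $p'$ on $e$ that does not belong to $\cG$. Let $N(p')$ be the number of ends of $\cG$ after $p'$. The contribution of this leg to conjugation by $y$, divided by its contribution to $h$, is $q^{k(p')(\ve^0_e,\nu)}$, where
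\[
k(p')=\sum_{p>p'}\eta_p-\sum_{p<p'}\eta_p-\begin{cases}1&e\in E_0\\0&e\notin E_0\end{cases}\quad=\ -(-1)^{N(p')}.
\]

If $a\notin\cG$ has ends $p',p''$, then $\chi(a)=(-1)^{N(p')+N(p'')}$ by the definition of $s$. The two weights of an even generator on $a$ satisfy $(\ve^0,\nu')=-\chi(a)(\ve^0,\nu'')$. So the two contributions cancel.

If $a\in\cG$, then $h$ is trivial on the even generators on $a$, and the leading term of $\Delta_a$ commutes with them. No braiding occurs in case (i), and the two braidings cancel in case (ii).

Thus Lemma~\ref{lem:onearc} applies to each factor of \eqref{eq:diag}, and \eqref{eq:goal} follows.
\end{proof}

\section{Irreducible representations of the stated $\SL(n)$-skein algebra}
In this section we classify the irreducible representations and express their dimensions through the index of a lattice. The index is evaluated in Section~\ref{sec:rank}.

We use a standard fact \cite[II.3.7--3.8]{BG02}. Let $Q$ be graded by a lattice, with finite-dimensional components and no nontrivial graded ideals. Then its center is a Laurent polynomial ring with one-dimensional components, $Q$ is free over it, and the ideals of $Q$ correspond to those of the center. If the rank is finite, it follows that the torus of the grading permutes the simple modules transitively, and their dimension is the square root of the rank.

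\subsection{Classification}
The algebra $\hS$ is finitely generated and finite over its center, so each simple $\hS$-module $M$ is finite-dimensional. A homogeneous element of $Z$ is normal in $\hS$, so it acts on $M$ by zero or invertibly. Those acting by zero span a graded prime ideal $\mathfrak p\subset Z$. Two elements of the same degree act proportionally, by Schur's lemma. So the components of $Z/\mathfrak p$ have dimension at most one, and $\mathfrak p$ is the ideal of a unique $\bT$-orbit in $X$. We call this orbit the \textbf{shadow} of $M$.

\begin{thm}\label{thm:shadow}
The shadow gives a bijection from the set of $\bT_0$-orbits of simple $\cS$-modules to $X/\bT$. The simple modules with shadow in $X_w$ are the simple $\cS_w$-modules.
\end{thm}
\begin{proof}
Fix $\rho\in X_w$, and let $A'=A\otimes_Z\bC[\bT\rho]$. The homogeneous elements of $\bC[\bT\rho]$ are central units or zero, and their degrees form $m\Aut(\rho)^\perp$. So the graded ideals of $A'$ correspond to the ideals of $A_\rho$ graded by $\Lambda/m\Aut(\rho)^\perp$. By Theorem~\ref{thm:fiber}, $I_wA'$ is nilpotent and $A'/I_wA'$ has no nontrivial graded ideal.

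Let $Q'$ be obtained from $A'/I_wA'$ by undoing the twist. The simple $\hS$-modules with shadow $\bT\rho$ are the simple $Q'$-modules, so they form a single $\bT$-orbit. Those on which $z^\alpha=1$ for all $\alpha\in\Lambda_{\det}$ form a single $\bT_0$-orbit. This proves the first assertion. On these modules $I_w$ acts by zero and the $\Delta_{e,k}$ act invertibly. Conversely, these two conditions force the shadow to lie in $X_w$.
\end{proof}

\subsection{Dimensions}
Put $\Lambda_w^0=\Lambda_w\cap\ker\Phi$, and define $d_w>0$ by
\begin{equation}\label{eq:dw}
d_w^2=m^{(n^2-1)r-\ell(w)-(n-1)P}\,[\Lambda:\Lambda_w^0].
\end{equation}

\begin{thm}\label{thm:dim}
A simple module with shadow $\bT\rho\subset X_w$ has dimension $d_w/\kappa(\rho)$.
\end{thm}
\begin{proof}
We use the notation of Section~\ref{ss:sign}. Let $Q=\bigoplus_{\alpha\in\Lambda}(F_\rho)_{\alpha|_\Gamma}z^\alpha$, with the product twisted by $\sigma^{-1}$. It has no nontrivial graded ideal, and it contains $Q'$. It is generated by $Q'$ and the units $z^{m\alpha}$ with $\alpha\in V^\perp$, and $z^{m\alpha}$ implements $\Phi(\alpha)$. Since $V^\perp=\Aut(\rho)^\perp+\ker\Phi$, the algebra $Q$ is generated by $Q'$ and central elements. So simple $Q$-modules stay simple over $Q'$, and it suffices to compute $\rankZ Q$.

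A pair $(\alpha,h)$ lies in $\cL$ exactly when some unit of $Q$ of degree $\alpha$ implements $h$. So the center of $Q$ has degrees $\Lambda_c=\{\alpha\mid(\alpha,1)\in\cL\}$, and
\begin{equation}\label{eq:rankQ}
\rankZ Q=\dim F_\rho\cdot\frac{[\Lambda:\Lambda_c]}{[\Lambda:mV^\perp]}
=m^{(n^2-1)r-\ell(w)-(n-1)P}\,\frac{[\Lambda:\Lambda_c]}{|V|}.
\end{equation}

\smallskip\noindent\textbf{Generators of $\cL$.}
The kernel of $\cL\to\cL(F_\rho)$ consists of the pairs $(m\alpha,\Phi(\alpha))$ with $\alpha\in V^\perp$. Let $\cL_0$ be generated by this kernel and by the pairs of the units $\Delta^\bb z^{(\pi^*\partial\beta,n\beta)}$. By \eqref{eq:sigma}, the formula $\psi(\alpha,h)=h\,\varphi(\alpha,\cdot)^{-1}$ defines a homomorphism $\psi\colon\cL(F_\rho)\to\Gamma$, and $\psi^m$ is the class.

By Lemma~\ref{lem:corner}(c), \eqref{eq:s} and \eqref{eq:c}, $\psi$ sends the pair of the above unit to
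\[
(\lambda,\gamma)\longmapsto t^{(\tau\bb,\lambda)-s(\gamma,\beta)}.
\]
These characters exhaust $\bT[m]$, since $s$ is unimodular. By Proposition~\ref{prop:sign}, $\psi$ is onto. By Lemma~\ref{lem:traces}(a) it is bijective. So the class induces an isomorphism $\cL/\cL_0\cong V$.

\smallskip\noindent\textbf{The center.}
By Lemma~\ref{lem:traces}(a), $\Lambda_c$ is the common kernel of the second components of the pairs in $\cL$. For $\cL_0$, this common kernel is
\[
\Lambda_V=\Lambda_w\cap\Phi^{-1}(V),\qquad\text{and}\qquad\Lambda_V/\Lambda_w^0\cong G_\rho .
\]
So $(v,\alpha)\mapsto h_v(\alpha)$ is a pairing of $V$ with $\Lambda_V$, and its right kernel is $\Lambda_c$. Let $V'$ be its left kernel. Then $[\Lambda_V:\Lambda_c]=[V:V']$, and \eqref{eq:rankQ} becomes
\[
\rankZ Q=\frac{d_w^2}{|G_\rho|\,|V'|}.
\]
It remains to prove $|G_\rho|\,|V'|=\kappa(\rho)^2$. This is clear if $\ord q$ is odd, since then $V=1$.

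\smallskip\noindent\textbf{Case 1 ($\ord q\equiv2\bmod4$).}
Here $m$ is odd and $h_v=v$. Let $v=\Phi(\alpha)\in V$. The pair of $\Delta^\bb$ has trivial class, so $h_\bb^m=\Phi(\deg\Delta^\bb)$. Hence $h_\bb(m\alpha)=v(\deg\Delta^\bb)^{-1}=1$. Thus $m\alpha\in\Lambda_w$, and $v=\Phi(m\alpha)\in G_w$. So $V=G_\rho$, and $V'$ is the radical of the alternating form on $G_\rho$. Then $|G_\rho|\,|V'|$ is the square of the order of a maximal isotropic subgroup.

\smallskip\noindent\textbf{Case 2 ($4\mid\ord q$).}
Here $m$ is even, and we show that $V'=G_\rho$. If $v\in V'$, then $h_v$ is the second component of a pair in $\cL_0$. So some $(\alpha,1)\in\cL$ has class $v$. Then $v=\Phi(\alpha)^{-1}$ with $\alpha\in\Lambda_c\subset\Lambda_w$, and $v\in G_\rho$.

Conversely, let $v=\Phi(\alpha')\in G_\rho$ with $\alpha'\in\Lambda_w$, and let $\alpha\in\Lambda_w$. Put $k=(1+\tau^{-1})Y(\alpha)/m'\in K$. By \eqref{eq:hv},
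\[
h_v(\alpha)=(-1)^{(\ve,k)}=v(k,0)=(-1)^{(\lambda',k)},\qquad n(\lambda',k)=(Y(\alpha'),k).
\]
Along each cycle of $\tau$, the entries of $Y(\alpha')$ alternate in sign modulo $m'$. On an odd cycle they are therefore divisible by $m'/2$. On an even cycle, the alternating sum of the entries of $k$ is zero. So $m'/2=\delta m$ divides $n(\lambda',k)$. Since $n/\delta$ is odd and $m$ is even, $(\lambda',k)$ is even. Hence $v\in V'$.
\end{proof}

\begin{rem}\label{rem:example}
Let $n$ be odd, $b_1=0$ and $\ord q$ even. Suppose $\rho$ has $k$ indecomposable summands. The elements of order at most $2$ in $\Aut(\rho)$ are the $2^{k-1}$ sign changes $(-1)^{(\ve,\lambda)}$, where $\ve$ is the indicator of a sum of summands. Let $\bb$ be the restriction of $\ve$ to every second edge on each circle. Then $\alpha=\deg\Delta^\bb$ lies in $\Lambda_w\cap V^\perp$, and $\Phi(\alpha)=h_\bb^m$ is this sign change. So $G_\rho$ is isotropic and $\kappa(\rho)=2^{k-1}$.
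\end{rem}

\section{The PI-degrees of the strata}\label{sec:rank}
We now evaluate the index in \eqref{eq:dw} in two steps. Put
\[
C=\bZ^E/(1+\tau)\bZ^E,\qquad\widetilde C=\bZ^{\tE}/(1+\tau)\bZ^{\tE}.
\]
Each has a summand $\bZ$ for every even cycle and a summand $\bZ/2$ for every odd cycle. The image of $\bZ^E_0$ in $C$ is the kernel of the parity map $C\to\bZ/2$. Let $\Psi\gamma=2\gamma-\sfc(\partial\gamma)$. By \eqref{eq:s} and \eqref{eq:c},
\[
\Omega(\gamma,\gamma')=s(\Psi\gamma,\gamma'),\qquad\partial\Psi\gamma=(1+\tau)\partial\gamma .
\]

\begin{lem}\label{lem:index1}
We have $[\Lambda:\ker\Phi]=2^{\mathsf e_0}\delta^{r-b_0}$. If $\ord q$ is odd, then $\mathsf e_0=\mathsf e(w)$. If $\ord q$ is even, then $\mathsf e_0=(n-1)P$ for odd $n$, and $\mathsf e_0=(n-1)P-b_1$ for even $n$.
\end{lem}
\begin{proof}
\textbf{Case 1 ($\ord q$ odd).}
Here $\zeta^m$ has order $\delta$, so $\Phi(\alpha)=1$ means $\Psi\gamma\in\delta H$. The map $\Psi$ is multiplication by $2$ on $\ker\partial$, and it induces $1+\tau$ on $\bZ_0^E$. For odd $\delta$ the index is therefore $\delta^{r-b_0}$.

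Let $\delta$ be even. By \eqref{eq:c}, $\Psi\gamma\in2H$ exactly when $\partial\gamma=k\one+2u$ for some $k\in\bZ$ and $u\in\bZ^E$. These $\gamma$ form a subgroup of index $2^{2\lfloor(P-1)/2\rfloor}$. On this subgroup $\frac12\Psi\gamma=\gamma-\sfc(u)$, and the values taken are the $\beta$ with $\partial\beta\in\bZ\one+(1+\tau)\bZ^E$. The quotient of $H$ by these values is the image of $\bZ^E_0$ in $C/\bZ\one$.

The class of $\one$ in $C$ is the sum of the generators of the summands $\bZ/2$. So this image is $\bZ^{b_0}\oplus(\bZ/2)^f$, where $f=0$ if $b_1=0$, and $f=2\lfloor(b_1-1)/2\rfloor$ otherwise. The index is thus $2^{2\lfloor(P-1)/2\rfloor}(\delta/2)^{r-b_0}$, divided by $2^f$ if $4\mid\delta$. Now use $r-b_0=P+2g-2+b_1$ and $P\equiv b_1\bmod2$.

\smallskip\noindent\textbf{Case 2 ($\ord q$ even).}
Testing on $K\oplus0$ shows that $\Phi(\alpha)=1$ requires $\lambda=\pi^*u+2\nu$ with $u\in\bZ^E$ and $\nu\in\bZ^{\tE}$. These $\alpha$ form a subgroup of index $2^{(n-1)P}$ if $n$ is odd, and $2^{(n-1)P-1}$ if $n$ is even. For such $\alpha$,
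\[
\Phi(\alpha)(\alpha')=\zeta^{-2m\,s(\gamma-\sfc(\pi\nu),\gamma')},
\]
and $\zeta^{2m}$ has order $\delta$. So the remaining condition is $\gamma-\sfc(\pi\nu)\in\delta H$.

We have $\partial(\gamma-\sfc(\pi\nu))=nu+(1+\tau)\pi\nu$, and every $\beta$ with $\partial\beta\in n\bZ^E+(1+\tau)\bZ^E$ occurs as $\gamma-\sfc(\pi\nu)$. The quotient of $H$ by these $\beta$ is the image of $\bZ_0^E$ in $C/nC$. For odd $n$ this is $(\bZ/n)^{b_0}$. For even $n$ it has index $2$ in $(\bZ/n)^{b_0}\oplus(\bZ/2)^{b_1}$. Since $n/\delta$ is odd, its reduction modulo $\delta$ has order $\delta^{b_0}$ or $\delta^{b_0}2^{b_1-1}$ respectively. The remaining condition has index $\delta^r$ divided by this order.
\end{proof}

\begin{lem}\label{lem:index2}
We have $[\ker\Phi:\Lambda^0_w]=2^{-\mathsf e_1}m^{(n-1)P-\ev(w)+b_0}$. If $m$ is odd, then $\mathsf e_1=0$. If $m$ is even, then $\mathsf e_1$ is the sum over the odd circles of $o_\partial-1$ for odd $n$, and of $\max(o_\partial-2,0)$ for even $n$.
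\end{lem}
\begin{proof}
Let $K'=K\cap((1+\tau)\bZ^{\tE}+\pi^*\bZ^E)$. For $\alpha\in\ker\Phi$, consider $\frac m{m'}(1+\tau)Y(\alpha)$. In the two cases of the preceding proof it equals
\begin{align*}
&\tfrac n\delta(1+\tau)\lambda-\pi^*\partial\beta,&&\text{where }\Psi\gamma=\delta\beta,\\
&\tfrac n\delta\bigl((1+\tau)\nu+\pi^*u\bigr)-\pi^*\partial\beta,&&\text{where }\gamma-\sfc(\pi\nu)=\delta\beta .
\end{align*}
So it lies in $K'$. Conversely, let $k=(1+\tau)\nu+\pi^*u\in K'$. Then $\alpha=(\pi^*u+2\nu,\sfc(\pi\nu))$ lies in $\ker\Phi$ in both cases, and $(1+\tau)Y(\alpha)=2nk$. Since $2nm/m'$ is prime to $m$, the index is the order of the image of $K'$ in $K/mK$. This order is $m^{(n-1)P}/|(K/K')\otimes\bZ/m|$.

Since $\pi\pi^*=n$, the group $K/K'$ is the quotient of $\ker(\pi\colon\widetilde C\to C)$ by the image under $\pi^*$ of the $n$-torsion of $C$. It is a direct sum over the boundary circles, and its rank is $\ev(w)-b_0$. An even circle contributes no torsion. On an odd circle, the torsion of $\ker\pi$ is the subgroup of vectors with sum zero in $(\bZ/2)^{o_\partial}$, and $o_\partial\equiv n\bmod2$. For odd $n$ nothing is divided out. For even $n$ we divide by $(1,\dots,1)$. So the torsion of $K/K'$ is an elementary abelian $2$-group whose rank is the stated sum.
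\end{proof}

\begin{thm}\label{thm:rank}
We have $d_w=D_w$. If $\Si$ is triangulable, then $\cS_w$ is a domain with $\rankZ\cS_w=D_w^2$, and $\rankZ\cS_n(\Si)=D_1^2$.
\end{thm}
\begin{proof}
Multiply the indices in Lemmas~\ref{lem:index1} and \ref{lem:index2}. For even $o_\partial$ we have $1+\max(o_\partial-2,0)=|o_\partial-1|$. So $\mathsf e_0-\mathsf e_1=\mathsf e(w)$ in every case of \eqref{eq:e}, and \eqref{eq:dw} becomes \eqref{eq:D}.

By Theorem~\ref{thm:fiber}, $\cS_w$ is a finitely generated domain that is finite over its center. Its rank is the square of the largest dimension of a simple module. This dimension is $D_w$ by Theorems~\ref{thm:shadow} and \ref{thm:dim} and Lemma~\ref{lem:generic}. Finally, for $w=1$ the algebra $\cS_w$ is a localization of $\cS_n(\Si)$.
\end{proof}

\section{On reduced stated $\SL(n)$-skein algebras}
The algebra $\rS_n(\Si)$ is the quotient of $\cS$ by the ideal generated by the bad arcs \cite{LY23}. These are the corner arcs, with either orientation, that have state $i$ on $e^+$ and state $j$ on $e$ with $i<j$. When $e=e^+$, their span does not depend on the heights of the two ends, because a height exchange can only lower $i$ and raise $j$.

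Suppose $\Si$ is triangulable. For each triangulation, L\^e and Yu \cite[Lemma 11.2 and Theorem 13.1]{LY23} construct a homomorphism from $\rS_n(\Si)$ to a quantum torus $\rA$ on $(n^2-1)r-\binom n2P$ generators. Its image contains those generators.

\begin{thm}\label{thm:reduced}
We have $\rS_n(\Si)=\cS_{w_0}$, and
\[
\rankZ\rS_n(\Si)=\rankZ\rA=2^{\mathsf e(w_0)}\,\delta^{\,r-b_0}\,m^{(n^2-1)r-\binom n2P-(n-1)b_0-\lfloor n/2\rfloor b_1}.
\]
If $\ord q$ is even, then $\mathsf e(w_0)$ is $(n-1)P$ for odd $n$ and $(n-1)P-b_1$ for even $n$. If $\ord q$ is odd, then $\rS_n(\Si)$ is an Azumaya algebra.
\end{thm}
\begin{proof}
Let $\mathfrak J\subset\cO$ be the ideal generated by the $x_{ij}$ with $i<j$. These elements also generate it as a right ideal. Undoing the braiding writes $j_{c_e}(x_{ij}f)$ as a combination of products $j_{c_e}(x_{ij'})j_{c_e}(f')$ with $j'\ge j$. So $j_{c_e}(\mathfrak J)$ lies in the ideal of bad arcs, and this ideal contains $I_{w_0}$. Modulo the bad arcs, the matrix $(j_{c_e}(x_{ij}^m))$ is lower triangular and invertible, so the $\Delta_{e,k}$ are units. Hence $\rS_n(\Si)$ is a quotient of $\cS_{w_0}$.

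By Theorem~\ref{thm:fiber}, $\cS_{w_0}$ is a domain of Gelfand--Kirillov dimension at most $(n^2-1)r-\binom n2P$. Its image in $\rA$ already has this dimension. A proper quotient of such a domain has smaller dimension, so the composite $\cS_{w_0}\to\rS_n(\Si)\to\rA$ is injective. Thus $\cS_{w_0}=\rS_n(\Si)$, and this algebra has the same division ring of fractions as $\rA$.

For $w=w_0$, the permutation $\tau$ has $n$ even cycles over an even circle. Over an odd circle it has $\lfloor n/2\rfloor$ even cycles, and one odd cycle if $n$ is odd. The formula now follows from Theorem~\ref{thm:rank}. If $\ord q$ is odd, all simple modules have dimension $D_{w_0}$, and the Artin--Procesi theorem shows that $\rS_n(\Si)$ is Azumaya.
\end{proof}

\begin{thebibliography}{FKBL19}

\bibitem[Ale94]{Ale94} A. Yu. Alekseev, \emph{Integrability in the Hamiltonian Chern--Simons theory}, arXiv:hep-th/9311074.

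\bibitem[BFR26]{BFR26} S. Baseilhac, M. Faitg and P. Roche, \emph{On the structure and representations of quantum graph algebras at roots of unity}, arXiv:2601.08789.

\bibitem[BG02]{BG02} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

\bibitem[Cau03]{Cau03} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem[DL94]{DL94} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem[DP97]{DP97} C. De Concini and C. Procesi, \emph{Quantum Schubert cells and representations at roots of 1}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 127--160.

\bibitem[DD91]{DD91} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London Math. Soc. \textbf{63} (1991), 165--211.

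\bibitem[Don98]{Don98} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge Univ. Press, 1998.

\bibitem[DPW91]{DPW91} J. Du, B. Parshall and J.-P. Wang, \emph{Two-parameter quantum linear groups and the hyperbolic invariance of $q$-Schur algebras}, J. London Math. Soc. \textbf{44} (1991), 420--436.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem[FKBL19]{FKBL19} C. Frohman, J. Kania-Bartoszynska and T. T. Q. L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. \textbf{215} (2019), 609--650.

\bibitem[GJS19]{GJS19} I. Ganev, D. Jordan and P. Safronov, \emph{The quantum Frobenius for character varieties and multiplicative quiver varieties}, arXiv:1901.11450.

\bibitem[KK22]{KK22} H. Karuo and J. Korinman, \emph{Azumaya loci of skein algebras}, arXiv:2211.13700.

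\bibitem[KK23]{KK23} H. Karuo and J. Korinman, \emph{Classification of semi-weight representations of reduced stated skein algebras}, arXiv:2303.09433.

\bibitem[KW24]{KW24} H. Karuo and Z. Wang, \emph{Center of stated $\mathrm{SL}(n)$-skein algebras}, arXiv:2408.12520.

\bibitem[KW25]{KW25} H. Karuo and Z. Wang, \emph{Center of stated $\mathrm{SL}(n)$-skein algebras: even roots of unity}, arXiv:2509.18950.

\bibitem[KLW25]{KLW25} H. K. Kim, T. T. Q. L\^e and Z. Wang, \emph{Frobenius homomorphisms for stated $\mathrm{SL}_n$-skein modules}, preprint, 2025.

\bibitem[LS21]{LS21} T. T. Q. L\^e and A. S. Sikora, \emph{Stated $\mathrm{SL}(n)$-skein modules and algebras}, arXiv:2201.00045.

\bibitem[LY23]{LY23} T. T. Q. L\^e and T. Yu, \emph{Quantum traces for $SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[Wan23]{Wan23} Z. Wang, \emph{On stated $SL_n$-skein modules}, preprint, 2023.

\bibitem[Yu23]{Yu23} T. Yu, \emph{Center of the stated skein algebra}, arXiv:2309.14713.

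\end{thebibliography}

\end{document}
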